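\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Qgr}{Qgr}
\DeclareMathOperator{\Qch}{Qcoh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{example}[equation]{Example}

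\title{Noncommutative blowing up in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A22, 16S38, 18E10, 18G80}
\keywords{Grothendieck category, noncommutative blowing up, Rees algebra, semiorthogonal decomposition, Sklyanin algebra}

\begin{document}

\begin{abstract}
Van den Bergh's blowup of a noncommutative surface is noetherian and has an Orlov decomposition.
We prove two theorems of this kind with no restriction on dimension or codimension.
The first concerns a divisor in a complete intersection inside a locally noetherian Grothendieck category.
The second concerns a point of a noetherian quantum projective space whose first infinitesimal neighborhoods
have the classical length.  As an application, for every $d$ the Sklyanin $\mb{P}^d$ has a smooth noetherian
blowup at each point of its elliptic curve.  The case $d=3$ was proposed by Rogalski.
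\end{abstract}

\maketitle

\section{Introduction}

The birational geometry of noncommutative surfaces rests on the memoir \cite{VdB}.  There Van den Bergh blows up a
point which lies on a commutative curve, the curve being a divisor in the surface.  He proves that the result is
noetherian, and that its derived category decomposes as in Orlov's theorem \cite{Or}.  Rogalski \cite{Ro2} began a
project to blow up more general closed subcategories.  He analyzed the functors which stand in for ideal sheaves,
and he named as a new test case the blowup of a point in the noncommutative $\mb{P}^3$ given by a $4$-dimensional Sklyanin
algebra.  In this paper we prove that blowups are noetherian and satisfy Orlov's theorem in two settings of arbitrary
dimension and codimension.  Both of them contain that test case.

We work with a locally noetherian Grothendieck category $X$, thought of as the quasi-coherent sheaves on a
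noncommutative scheme.  The main example is $\Qgr A$, the category of graded right modules modulo torsion over a
noetherian connected graded algebra $A$.  A closed subcategory $Z$ of $X$ has an \emph{ideal} $I$: for $M \in X$, we
write $MI$ for the smallest subobject with $M/MI \in Z$.  It is known from \cite{Ar, VdB} that the powers of $I$
usually give the wrong Rees algebra, and that $Z$ must be moved at each step.  So for us the \emph{center} of a blowup
is a sequence $Z_\bullet = (Z_n)_{n \in \mb{Z}}$ of closed subcategories, with ideals $I_n$.  The Rees algebra is built
from the products $I_m I_{m+1} \cdots I_{n-1}$, using the functors of \cite{Ro2}, and the blowup $\wt{X}$ is the
category of its graded modules modulo torsion.  We say that $\wt{X}$ has an \emph{Orlov decomposition of
codimension $r$} if there is a semiorthogonal decomposition
\[
D^b(\wt{X}) = \langle D^b(Z_{r-2}), \dots, D^b(Z_1), D^b(Z_0), D^b(X) \rangle ,
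\]
given by the natural pullback functors.  Here $D^b$ is the bounded derived category of noetherian objects.  We call
a category \emph{smooth} if the groups $\Ext^q$ between its noetherian objects vanish for all $q$ beyond a fixed bound.

Our first theorem treats centers which are cut out one divisor at a time.  Divisors and the transversality condition
below are defined in Sections~\ref{sec:prelim} and \ref{sec:flags}.  In the commutative case they are effective
Cartier divisors, and vector bundles are transverse.

\begin{theorem} (Theorems~\ref{thm:flags} and \ref{thm:orlov}.)
\label{thm:main1}
Let $X = Y_0 \supseteq Y_1 \supseteq \dots \supseteq Y_c$ be closed subcategories, each a divisor in the one before,
with ideals $J_s$.  Let each $Z_n$ be a divisor in $Y_c$.  Assume that
\[
J_s J_t = J_t J_s \quad \text{and} \quad I_n J_s = J_s I_{n+1} \qquad \text{for all } s,t,n,
\]
and that $X$ is generated by noetherian objects transverse to these divisors.  Then $\wt{X}$ is locally noetherian and
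has an Orlov decomposition of codimension $c+1$.  If $X$ and the $Z_n$ are smooth, then so is $\wt{X}$.
\end{theorem}

\noindent None of the categories here has to be commutative.  Van den Bergh's setting is the one where $c = 1$ and $Y_1$
is a commutative curve.  The hypotheses hold, for instance, when $A$ has a regular sequence of central elements of
equal degree whose factor ring is a twisted homogeneous coordinate ring of a projective scheme $Y$.  One may then blow up
any effective Cartier divisor of $Y$ (Example~\ref{ex:central}).

Many noncommutative schemes have too few divisors for this method.  Our second theorem uses no divisors at all.  By a
\emph{quantum $\mb{P}^d$} we mean $\Qgr A$, where $A$ is a noetherian Koszul Artin-Schelter regular algebra with Hilbert
series $(1-t)^{-d-1}$.  Let $\mc{O}$ be its structure sheaf.  If the $Z_n$ are points (Definition~\ref{def:point}), then
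$\mc{O}/\mc{O}I_nI_{n+1}$ has length at most $d+1$, and $d+1$ is its length in the commutative case.  So equality is
necessary if the Rees algebra is to have the same size as the commutative one.  It turns out that nothing more is needed.

\begin{theorem} (Theorems~\ref{thm:Pd} and \ref{thm:orlov}, Proposition~\ref{prop:C}.)
\label{thm:main2}
Let $X$ be a quantum $\mb{P}^d$ with $d \geq 2$, and let $Z_\bullet$ be a sequence of points such that
$\mc{O}/\mc{O}I_nI_{n+1}$ has length $d+1$ for all $n$.
\begin{enumerate}
\item The blowup $\wt{X}$ is locally noetherian and smooth.
\item It has an Orlov decomposition of codimension $d$, and hence a full exceptional collection of length $2d$.
\item The linear forms vanishing at the points generate a noetherian, Koszul, Artin-Schelter regular
$\mb{Z}$-algebra $C$ of dimension $d$, over which the $\mb{Z}$-algebra of $A$ is free on both sides.
\end{enumerate}
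\end{theorem}

\noindent The length condition plays the role of Polishchuk's criterion for a Poisson bracket to lift to a blowup
\cite[Section 8]{Pol}.  Part (3) is a noncommutative form of the projection $\mb{P}^d \dashrightarrow \mb{P}^{d-1}$ from
a point, and it is the key to the rest.  The noetherian property descends from $A$ to $C$ by flatness, and we show that
it then passes from $C$ to the Rees algebra.  For Sklyanin algebras we obtain the following.

\begin{theorem} (Theorem~\ref{thm:skl}.)
\label{thm:main3}
Let $A$ be the Sklyanin algebra on $d+1 \geq 3$ generators attached to an elliptic curve $E$ and a point $\tau$ of
infinite order, over an algebraically closed field of characteristic $0$.  For each $x \in E$, the blowup of $\Qgr A$
with center $(x - n(d+1)\tau)_{n}$ is locally noetherian and smooth, and has an Orlov decomposition of codimension $d$.
When $d = 3$, the point $x$ may be replaced by any finite subset of $E$.
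\end{theorem}

We next describe the closest earlier work.  Besides \cite{VdB}, blowups of surfaces were studied through subalgebras of
Sklyanin algebras in \cite{Ro1, RSS}, through $\mb{Z}$-algebras and $\mb{Z}^2$-algebras in \cite{PV, Pr}, and through
difference operators in \cite{Ra}.  The idea of generating an algebra by sections which vanish at shifted points
comes from \cite{Ro1, PV}.  The naive blowups of \cite{KRS} exist in all dimensions, but they start from a commutative
scheme and behave differently: the exceptional locus is again a point.  For rings, it is classical that an ideal
generated by a centralizing sequence has the Artin-Rees property \cite{NG}, \cite[Section 4.2]{MR}, and
Theorem~\ref{thm:hbt} belongs to that circle of ideas.  Our induction on divisors in Section~\ref{sec:flags} adapts the
method of Artin and Zhang for lifting cohomological properties through a normal element \cite[Section 8]{AZ}.

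The paper is organized as follows.  Section~\ref{sec:prelim} defines the blowup.  Section~\ref{sec:hbt} proves a Hilbert
basis theorem for Rees algebras, and Section~\ref{sec:orlov} isolates the conditions which give an Orlov decomposition.
Theorems~\ref{thm:main1} and \ref{thm:main2} are proved in Sections~\ref{sec:flags} and \ref{sec:Pd}, which are
independent of each other.  Section~\ref{sec:examples} contains the examples and the proof of Theorem~\ref{thm:main3}.

Two natural problems are not settled here.  We do not know whether Theorem~\ref{thm:main2} has an analog for points on an
arbitrary smooth noncommutative projective scheme.  Also, for Sklyanin algebras with $d \geq 4$ we blow up only one point.

\section{Categorical preliminaries}
\label{sec:prelim}

Throughout, $X$ is a locally noetherian Grothendieck category.  We identify $D^b(X)$ with the category of complexes in
$X$ whose cohomology is bounded and noetherian.  A full subcategory $Z$ is \emph{closed} if it is closed under
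subquotients, direct sums and products.  It is then itself a locally noetherian Grothendieck category.  Its ideal
$M \mapsto MI$ is the functor called $K_Z$ in \cite{Ro2}.  We use constantly that
\[
f(MI) = f(M)I \quad \text{for every morphism } f, \qquad \Big(\sum M_\lambda\Big) I = \sum M_\lambda I .
\]
We put $MII' = (MI)I'$.  This is the ideal of the Gabriel product $Z \cdot Z'$, which is closed
\cite[Proposition 3.3.6]{VdB}.  An equality or inclusion of ideals means that it holds on every object.

A \emph{center} is a sequence $Z_\bullet = (Z_n)_{n \in \mb{Z}}$ of closed subcategories.  We write
$I_{m,n} = I_m I_{m+1} \cdots I_{n-1}$ for $m < n$, and $MI_{m,n} = M$ for $m \geq n$.

\begin{definition}
A \emph{system} in $M$ starting at $m$ is a sequence of subobjects $N_n \subseteq MI_{m,n}$, $n \geq m$, with
$N_n I_n \subseteq N_{n+1}$.  The center is \emph{noetherian} if, for every noetherian $M$ and every $m$, these systems
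satisfy the ascending chain condition.
\end{definition}

\noindent It is equivalent to ask that each such system satisfy $N_{n+1} = N_n I_n$ for $n \gg 0$.  The condition passes
to finite direct sums and to factor objects, so it may be tested on a set of noetherian generators.  For
$N_n = L \cap MI_{m,n}$ it is an Artin-Rees lemma.

Call a class $\mc{P}$ of noetherian objects \emph{resolving} if it is closed under finite direct sums and under kernels of
epimorphisms, and every noetherian object is a factor of one of its members.  A functor is \emph{exact on $\mc{P}$} if it
preserves the short exact sequences with all three terms in $\mc{P}$.  By the Gabriel-Popescu theorem, a natural
transformation between two colimit preserving functors on $X$ may be defined by giving it on $\mc{P}$, and a morphism
$N \to N'$ may be defined by giving natural maps $\Hom(M,N) \to \Hom(M,N')$ for $M \in \mc{P}$.

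\begin{lemma}
\label{lem:acyclic}
Let $\mc{P}$ be resolving, and suppose that $\Hom(-,E)$ is exact on $\mc{P}$.  Then $\Ext^q(M,E) = 0$ for all
$M \in \mc{P}$ and $q > 0$.
\end{lemma}
\begin{proof}
Represent a class in $\Ext^q(M,E)$ by a Yoneda extension ending in $N \to M \to 0$.  Some noetherian subobject of $N$
maps onto $M$, so there is an epimorphism $M' \to M$ with $M' \in \mc{P}$ which factors through $N$.  The class dies on
$M'$, and so it comes from $\Ext^{q-1}(M'',E)$, where $M'' \in \mc{P}$ is the kernel.  It is therefore zero, by
hypothesis if $q = 1$ and by induction if $q > 1$.
\end{proof}

\begin{definition}
A resolving class $\mc{P}$ is \emph{admissible} for $Z_\bullet$ if all of the functors $M \mapsto MI_{m,n}$ are exact
on $\mc{P}$.
\end{definition}

Fix an admissible class.  By Lemma~\ref{lem:acyclic}, $\Ext^1(M,E) = 0$ whenever $M \in \mc{P}$ and $E$ is injective in
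$Z_m \cdots Z_{n-1}$.  Thus $\mc{P}$ provides self-effacing generators in the sense of \cite[Section 5]{Ro2}, and by the
results of that section this Gabriel product is well-closed.  Concretely, there is a colimit preserving functor
$F_{m,n} \colon X \to X$ with a natural transformation $\nu_{m,n} \colon F_{m,n} \to \id$ which identifies $F_{m,n}(M)$
with $MI_{m,n}$ for $M \in \mc{P}$.  For any object $W$ the image of $\nu_{m,n}$ is then $WI_{m,n}$.  Put $F_{m,m} = \id$.

For $M \in \mc{P}$ and $m \leq n \leq l$, the map $\nu_{n,l}$ sends $F_{n,l}(MI_{m,n})$ onto $MI_{m,l}$.  This defines
natural transformations $F_{n,l}F_{m,n} \to F_{m,l}$.  They are associative, as one sees on $\mc{P}$ after composing with
the monomorphisms $\nu$.  We call $\mc{R} = (F_{m,n})_{m \leq n}$ the \emph{Rees algebra}.  A \emph{Rees module} is a
sequence $N = (N_n)_{n \in \mb{Z}}$ in $X$ with unital associative maps $F_{m,n}(N_m) \to N_n$.  Rees modules form a
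Grothendieck category $\Gr \mc{R}$, in which kernels and colimits are computed in each degree.

The functor $N \mapsto N_m$ has the left adjoint $W \mapsto W \otimes \mc{R}_m = (F_{m,n}W)_{n \geq m}$.  For
$M \in \mc{P}$, the submodules of $M \otimes \mc{R}_m$ are exactly the systems in $M$ starting at $m$.  The maps
$\nu_{m,n}$ make a constant sequence $(M)_{n \in \mb{Z}}$ into a Rees module, and we will use its submodule
\[
M\langle m \rangle = (MI_{m,n})_{n \in \mb{Z}} .
\]
For $M \in \mc{P}$ this agrees with $M \otimes \mc{R}_m$ in degrees $n \geq m$.

Suppose now that the center is also noetherian.  Then $\Gr \mc{R}$ is locally noetherian.  A Rees module is
\emph{torsion} if each of its noetherian submodules vanishes in large degree.

\begin{definition}
The \emph{blowup} $\wt{X}$ of $X$ with center $Z_\bullet$ is the quotient of $\Gr \mc{R}$ by the torsion modules.  Write
$N \mapsto \wt{N}$ for the quotient functor and $\omega$ for its right adjoint.  For $n \in \mb{Z}$ we have the adjoint pair
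\[
\alpha_n^* W = (W \otimes \mc{R}_n)^{\sim}, \qquad \alpha_{n*} \mc{F} = (\omega \mc{F})_n .
\]
\end{definition}

\noindent The category $\wt{X}$ is locally noetherian, with noetherian generators $\alpha_n^*M$ for $M \in \mc{P}$.  For a
commutative blowup $\alpha$ with exceptional divisor $D$, the functor $\alpha_n^*$ is $\alpha^*(-) \otimes \mc{O}(nD)$.
When $Z_n = \theta^n(Z_0)$ for an autoequivalence $\theta$, twisting degree $n$ by $\theta^{-n}$ turns $\mc{R}$ into an
$\mb{N}$-graded algebra of functors, which is the form used in \cite{VdB}.

An essential extension of a torsion module is torsion.  Indeed, if $N$ is noetherian with an essential torsion
submodule, then $N_{\geq n}$ meets that submodule trivially for $n \gg 0$.  So each injective Rees module is the direct sum
of a torsion injective and a torsionfree injective.  Let $\Gamma_+$ be the torsion submodule functor, with derived
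functors $H^q_+$.  We get a triangle
\begin{equation}
\label{eq:local}
R\Gamma_+ N \to N \to R\omega \wt{N} \to .
\end{equation}
If $E$ is an injective Rees module, then $\Hom(-,E_n) = \Hom(- \otimes \mc{R}_n, E)$ is exact on $\mc{P}$.  Hence
\begin{equation}
\label{eq:inj}
\Ext^q_X(M,E_n) = 0 \qquad (M \in \mc{P},\ q > 0).
\end{equation}
Since $\omega$ preserves injectives, it follows that
\begin{equation}
\label{eq:adj}
\RHom(\alpha_n^* M, \mc{F}) = \RHom(M, R\alpha_{n*}\mc{F})
\end{equation}
for every bounded complex $M$ of objects of $\mc{P}$.

Finally we recall divisors.  Let $\theta$ be an autoequivalence of $X$ and let $\nu \colon \theta \to \id$ be a natural
transformation.  The objects $M$ with $\nu_M = 0$ form a closed subcategory $Z$, whose ideal is $MI = \nu_M(\theta M)$.  A
closed subcategory of this form is a \emph{divisor} in $X$.  An object is \emph{$Z$-torsionfree} if it has no nonzero
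subobject in $Z$.

\begin{lemma}
\label{lem:div}
Let $Z$ be a divisor in $X$, with ideal $I$.
\begin{enumerate}
\item Every subobject of $MI$ has the form $UI$ for some $U \subseteq M$.
\item $M$ is $Z$-torsionfree if and only if $\nu_M$ is a monomorphism.
\item If $0 \to L \to N \to M \to 0$ is exact and $M$ is $Z$-torsionfree, then $L \cap NI = LI$.  Hence the sequence
stays exact both after multiplying by $I$ and after reducing modulo $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every subobject of $\theta M$ is $\theta U$ for some $U \subseteq M$, and $\nu_M(\theta U) = UI$.  This gives (1) and (2).
Part (3) is the snake lemma applied to $\nu$.
\end{proof}

\section{A Hilbert basis theorem for Rees algebras}
\label{sec:hbt}

In this section we show that the noetherian property passes from a closed subcategory to a sequence of divisors in it,
provided that the sequence moves in the way prescribed by the ideal of the subcategory.  No transversality is required.

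\begin{theorem}
\label{thm:hbt}
Let $Y$ be a closed subcategory of $X$ with ideal $J$, and suppose that the constant center $Y$ is noetherian.  Let each
$Z_n$ be a divisor in $Y$, and suppose that $I_nJ = JI_{n+1}$ for all $n$.  Then the center $Z_\bullet$ is noetherian.
\end{theorem}
\begin{proof}
We have $J \subseteq I_n$, and $I_{j,n}J = JI_{j+1,n+1}$ for $j \leq n$.  We first prove the following statement, for any
object $W$ and any $j < n$:
\begin{equation}
\label{eq:divide}
\text{if } WJI_{j+1,n} \subseteq L \subseteq WI_{j,n}, \text{ then } L = UI_{j,n} + WJI_{j+1,n}
\text{ for some } U \subseteq W.
\end{equation}
For $n = j+1$ this is Lemma~\ref{lem:div}(1), applied to $W/WJ \in Y$.  For $n > j+1$, put $W' = WI_{j,n-1}$, so that
$W'J = WJI_{j+1,n}$.  The first case gives $L = L'I_{n-1} + W'J$ with $L' \subseteq W'$.  Adding $WJI_{j+1,n-1}$ to $L'$
does not affect this equation.  Then \eqref{eq:divide} applies to $L'$ by induction, and the statement for $L$ follows.

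Let $M$ be noetherian.  After renumbering, it is enough to treat systems $N$ in $M$ starting at $0$.  Filter $MI_{0,n}$ by
\begin{equation}
\label{eq:filt}
M_n^j = MJ^jI_{j,n} \quad (0 \leq j \leq n), \qquad M_n^{n+1} = 0 .
\end{equation}
For $0 \leq j \leq n$, let $U_{j,n}$ be the largest subobject $U \subseteq MJ^j$ with
$UI_{j,n} \subseteq N_n + M_n^{j+1}$.  These objects play the part of leading coefficients.  We have
\begin{equation}
\label{eq:lead}
(N_n \cap M_n^j) + M_n^{j+1} = U_{j,n}I_{j,n} + M_n^{j+1} .
\end{equation}
This is trivial for $j = n$, and for $j < n$ it follows from \eqref{eq:divide} with $W = MJ^j$.  Moreover,
\begin{align*}
U_{j,n} I_{j,n+1} &\subseteq N_nI_n + M_n^{j+1}I_n \subseteq N_{n+1} + M_{n+1}^{j+1}, \\
(U_{j,n}J) I_{j+1,n+1} = U_{j,n}I_{j,n}J &\subseteq N_nJ + M_n^{j+1}J \subseteq N_{n+1} + M_{n+1}^{j+2}.
\end{align*}
Thus $U_{j,n} \subseteq U_{j,n+1}$ and $U_{j,n}J \subseteq U_{j+1,n+1}$.  In other words, for each $e \geq 0$ the sequence
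$U^e(N) = (U_{j,j+e})_{j \geq 0}$ is a system in $M$ for the constant center $Y$, and $U^e(N) \subseteq U^{e+1}(N)$.

Now let $N^1 \subseteq N^2 \subseteq \cdots$ be a chain of systems.  The systems $U^e(N^i)$ increase with both $e$ and $i$.
By the hypothesis on $Y$ there is a largest one, say $U^{e_0}(N^{i_0})$.  For each of the finitely many $e < e_0$ the
chain $U^e(N^i)$ also stabilizes.  So for $i \gg 0$, none of the $U^e(N^i)$ depends on $i$.  By \eqref{eq:lead}, the nested
objects $N^i_n$ then have the same associated graded object for the finite filtration \eqref{eq:filt}.  Hence they are equal.
\end{proof}

\section{Regular centers and Orlov's decomposition}
\label{sec:orlov}

We now list the properties of the blowup of a regular embedding which are needed for Orlov's theorem.  They will be
verified in the next two sections.

\begin{definition}
\label{def:regular}
A noetherian center with an admissible class $\mc{P}$ is \emph{regular of codimension $r \geq 1$} if the following hold.
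\begin{enumerate}
\item[(R1)] For $M \in \mc{P}$ and $n > m-r$, the natural map $MI_{m,n} \to R\alpha_{n*}\alpha_m^*M$ is an isomorphism.
Equivalently, by \eqref{eq:local}, $H^q_+(M\langle m \rangle)_n = 0$ for all $q$.
\item[(R2)] The functors $R^q\alpha_{n*}$ preserve noetherian objects, and vanish for $q$ beyond a fixed bound.
\item[(R3)] If $\mc{F} \in D^b(\wt{X})$ and $R\alpha_{n*}\mc{F} = 0$ for $r$ consecutive values of $n$, then $\mc{F} = 0$.
\item[(R4)] The restriction $\Phi_n$ of $\alpha_n^*$ to $Z_{n-1}$ is exact, for every $n$.
\item[(R5)] The noetherian objects of $X$ have resolutions by $\mc{P}$ of bounded length.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:orlov}
Let $Z_\bullet$ be regular of codimension $r$.  Then $L\alpha_0^*$ and $\Phi_1, \dots, \Phi_{r-1}$ are fully faithful on
bounded derived categories, and
\[
D^b(\wt{X}) = \langle \Phi_{r-1}D^b(Z_{r-2}), \dots, \Phi_1 D^b(Z_0), L\alpha_0^* D^b(X) \rangle .
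\]
If $X, Z_0, \dots, Z_{r-2}$ are smooth, then $\wt{X}$ is smooth.
\end{theorem}
\begin{proof}
By (R5), resolutions by $\mc{P}$ define $L\alpha_0^* \colon D^b(X) \to D^b(\wt{X})$.  Its right adjoint is $R\alpha_{0*}$,
by \eqref{eq:adj} and (R2), and it is fully faithful by (R1).

For $M \in \mc{P}$ and $n \geq j$, right exactness gives $F_{j,n}(M/MI_{j-1}) = MI_{j,n}/MI_{j-1,n}$.  So there is a
natural exact sequence
\begin{equation}
\label{eq:exc}
0 \to \alpha_{j-1}^*M \to \alpha_j^*M \to \Phi_j(M/MI_{j-1}) \to 0 .
\end{equation}
The right adjoint $\Psi_j$ of $\Phi_j$ takes $\mc{F}$ to the largest subobject of $\alpha_{j*}\mc{F}$ lying in $Z_{j-1}$.
Applying $\Hom(-,\mc{E})$ to \eqref{eq:exc} with $\mc{E}$ injective, we find an exact sequence
$0 \to \Psi_j\mc{E} \to \alpha_{j*}\mc{E} \to \alpha_{j-1,*}\mc{E} \to 0$.  This gives a triangle
\begin{equation}
\label{eq:psi}
R\Psi_j\mc{F} \to R\alpha_{j*}\mc{F} \to R\alpha_{j-1,*}\mc{F} \to
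\end{equation}
in the derived category of $X$.  By (R2), $R\Psi_j$ takes $D^b(\wt{X})$ to $D^b(Z_{j-1})$, and by (R4) it is right adjoint
to $\Phi_j$.

Suppose that $r \geq 2$.  For $W = M/MI_{j-1}$, the sequence \eqref{eq:exc} and (R1) show that
\[
W \xrightarrow{\ \sim\ } R\alpha_{j*}\Phi_jW, \qquad R\alpha_{n*}\Phi_jW = 0 \quad (j-r < n < j).
\]
Every noetherian object of $Z_{j-1}$ has a left resolution by such objects $W$.  Since $\Phi_j$ is exact and the
$\alpha_{n*}$ have finite cohomological dimension, the same formulas hold for all $W \in D^b(Z_{j-1})$.  Now
\eqref{eq:psi} shows that $\id \to R\Psi_j\Phi_j$ is an isomorphism, so that $\Phi_j$ is fully faithful.  We also get
$R\alpha_{0*}\Phi_j = 0$ for $1 \leq j \leq r-1$, and $R\Psi_i\Phi_j = 0$ for $1 \leq i < j \leq r-1$.  This is the
required semiorthogonality.

All of the embeddings have right adjoints, so it remains to see that an object $\mc{F}$ killed by
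$R\alpha_{0*}, R\Psi_1, \dots, R\Psi_{r-1}$ is zero.  By \eqref{eq:psi} such an object has $R\alpha_{n*}\mc{F} = 0$ for
$0 \leq n \leq r-1$, so (R3) applies.

For the last statement, note that the embeddings and their right adjoints have bounded cohomological amplitude.  Hence the
components of a noetherian object $\mc{F}$ in the decomposition lie in a range of degrees which does not depend on
$\mc{F}$.  Adjunction and the smoothness of the pieces then bound the degrees in which $\Ext^q(\mc{F},\mc{G})$ can be nonzero.
\end{proof}

\begin{remark}
\label{rem:R2}
Once the $R^q\alpha_{n*}$ are known to vanish for large $q$, the rest of (R2) may be checked on a set of noetherian
generators of $\wt{X}$.  The general case follows by descending induction on $q$.
\end{remark}

\section{Blowing up divisors in complete intersections}
\label{sec:flags}

Here is the precise setting of Theorem~\ref{thm:main1}.

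\begin{hypothesis}
\label{hyp:flag}
Let $X = Y_0 \supseteq \dots \supseteq Y_c$ be closed subcategories, each a divisor in the one before, with ideals
$0 = J_0 \subseteq \dots \subseteq J_c = J$.  Let each $Z_n$ be a divisor in $Y_c$.  Assume that $J_sJ_t = J_tJ_s$ and
$I_nJ_s = J_sI_{n+1}$ for all $s,t,n$.  Call a noetherian object $M$ \emph{transverse} if $M/MJ_{s-1}$ is $Y_s$-torsionfree
for $1 \leq s \leq c$, and $M/MJ$ is $Z_n$-torsionfree for all $n$.  Assume that the class $\mc{P}$ of transverse objects
generates $X$.
\end{hypothesis}

By Lemma~\ref{lem:div}(3), a short exact sequence whose last term is transverse stays exact modulo each $J_s$.  It follows
that $\mc{P}$ is resolving.  If $c \geq 1$, there are two ways to get data satisfying the hypothesis with $c-1$ in place of
$c$.  We may \emph{restrict} to $Y_1 \supseteq \dots \supseteq Y_c$ and keep the center $Z_\bullet$; the objects
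$\ol{M} = M/MJ_1$ with $M \in \mc{P}$ are then transverse generators.  Or we may \emph{truncate} to
$Y_0 \supseteq \dots \supseteq Y_{c-1}$ and use the constant center $Y_c$.

For $c \geq 1$, let $\nu \colon \theta \to \id$ define the divisor $Y_1$.  If $M \in \mc{P}$, then $\nu$ identifies
$\theta L$ with $LJ_1$ for every $L \subseteq M$.  The commutation rules therefore give
\[
\theta(MJ_s) = (\theta M)J_s, \qquad \theta(MI_n) = (\theta M)I_{n+1},
\]
first for $M \in \mc{P}$ and then, by taking factors of direct sums, for all $M$.  Hence $\theta(Y_s) = Y_s$,
$\theta(Z_n) = Z_{n+1}$ and $\theta(\mc{P}) = \mc{P}$.  Write $\gr^j M = MJ^j/MJ^{j+1}$.

\begin{lemma}
\label{lem:transverse}
Assume Hypothesis~\ref{hyp:flag}, and let $M \in \mc{P}$.
\begin{enumerate}
\item $\gr^j M$ is $Z_n$-torsionfree for all $j \geq 0$ and all $n$.
\item The class $\mc{P}$ is admissible.
\item If $c \geq 1$, then for all $m,n$ the following sequence is exact:
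\[
0 \to (\theta M)I_{m+1,n} \xrightarrow{\ \nu\ } MI_{m,n} \to \ol{M}I_{m,n} \to 0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $c$.  If $c = 0$, then (1) holds by definition, and (2) follows by applying Lemma~\ref{lem:div}(3)
repeatedly.

Let $c \geq 1$.  By (2) for the truncated data, $M \mapsto MJ^j$ is exact on $\mc{P}$, and hence so is $\gr^j$.  For
$j \geq 1$ the sequence
\begin{equation}
\label{eq:Jseq}
0 \to (\theta M)J^{j-1} \to MJ^j \to \ol{M}J^j \to 0
\end{equation}
is exact.  This is clear if $c = 1$, and it is (3) for the truncated data if $c \geq 2$.  With $\gr^{-1} = 0$, we get exact
sequences
\begin{equation}
\label{eq:grseq}
0 \to \gr^{j-1}(\theta M) \to \gr^j M \to \gr^j \ol{M} \to 0 .
\end{equation}
The last term is $Z_n$-torsionfree by (1) for the restricted data.  So (1) follows by induction on $j$.

Next let $W$ be any object such that $W/WJ$ is $Z_n$-torsionfree for all $n$.  We claim that
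\begin{equation}
\label{eq:VV}
WI_{j,n} \cap WJ = WJI_{j+1,n} \qquad (n > j).
\end{equation}
This is clear for $n = j+1$.  Assume it for $n$, and put $W' = WI_{j,n}$ and $K = W' \cap WJ$.  The object $W'/K$ embeds
in $W/WJ$, so Lemma~\ref{lem:div}(3) applies in $Y_c$ to $0 \to K/W'J \to W'/W'J \to W'/K \to 0$.  It gives
$K \cap W'I_n = KI_n + W'J$.  Both summands equal $WJI_{j+1,n+1}$, which proves the claim for $n+1$.

To prove (2) and (3) we may assume that $m = 0 < n$.  By \eqref{eq:VV} with $W = MJ^j$, the functorial filtration
\eqref{eq:filt} of $MI_{0,n}$ has the factors
\[
(\gr^j M)I_{j,n} \quad (0 \leq j < n), \qquad MJ^n .
\]
Each of them is exact on $\mc{P}$, by (1) and Lemma~\ref{lem:div}(3).  This proves (2).  Filter $\ol{M}I_{0,n}$ in the same
way, and filter $(\theta M)I_{1,n}$ by the subobjects $(\theta M)J^{j-1}I_{j,n}$ for $1 \leq j \leq n$.  The maps in (3)
respect these filtrations.  On the factors they give \eqref{eq:grseq} multiplied by $I_{j,n}$ for $j < n$, and
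\eqref{eq:Jseq} for $j = n$.  These sequences are exact, since $\gr^j\ol{M}$ is $Z_i$-torsionfree for all $i$.
This proves (3).
\end{proof}

\begin{theorem}
\label{thm:flags}
Under Hypothesis~\ref{hyp:flag}, the center $Z_\bullet$ is noetherian, and it is regular of codimension $r = c+1$.
\end{theorem}
\begin{proof}
The constant center $Y_0$ has ideal $0$, so it is noetherian.  Theorem~\ref{thm:hbt} shows in turn that the constant
centers $Y_1, \dots, Y_c$ and then $Z_\bullet$ are noetherian.

We prove regularity by induction on $c$, together with two further statements: $R^q\alpha_{n*} = 0$ for $q \geq r$, and
$F_{m,n}$ is exact on $Z_{m-1}$.  Suppose that $c = 0$, and let $\theta_n$ be the autoequivalence defining $Z_n$.  Then
$F_{m,n} \cong \theta_{n-1} \cdots \theta_m$, because the two functors agree on $\mc{P}$.  After untwisting by these
equivalences, a Rees module is just a direct system in $X$ indexed by $\mb{Z}$, and it is torsion when its limit is zero.
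Thus each $\alpha_n^*$ is an equivalence $X \simeq \wt{X}$.  Also $\mc{P}$ is closed under subobjects.  All of the
assertions follow.

Now let $c \geq 1$.  We use a prime for the functors attached to the restricted data, whose blowup is $\wt{Y}_1$.

\emph{Step 1: $\wt{Y}_1$ is a divisor in $\wt{X}$.}
Since $\theta$ preserves $\mc{P}$ and takes $Z_n$ to $Z_{n+1}$, we have $\theta F_{m,n} \cong F_{m+1,n+1}\theta$, compatibly
with the maps to $\theta$.  So there is an autoequivalence $\Theta$ of $\Gr\mc{R}$ with $(\Theta N)_n = \theta N_{n-1}$.
The inclusions $MJ_1 \subseteq MI_{n-1}$ for $M \in \mc{P}$ define a natural transformation $\theta \to F_{n-1,n}$.
Composing with the module structure gives natural maps $g \colon (\Theta N)_n \to N_n$.  On a submodule of a constant
module, $g$ is given by $\nu$, so it is a morphism of Rees modules.  Every Rees module is a factor of a direct sum of such
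submodules, so $g \colon \Theta N \to N$ is always a morphism.  Since $g$ raises degree by one, we have:
\begin{equation}
\label{eq:nil}
\text{if $H$ is torsion and $g \colon \theta H_n \to H_{n+1}$ is injective for all $n \geq n_0$, then $H_n = 0$ for all
$n \geq n_0$.}
\end{equation}

Both $\Theta$ and $g$ descend to $\wt{X}$, where they define a divisor $\mc{Y}$.  For $M \in \mc{P}$,
Lemma~\ref{lem:transverse}(3) is an exact sequence
\begin{equation}
\label{eq:gseq}
0 \to \Theta(M\langle m \rangle) \xrightarrow{\ g\ } M\langle m \rangle \to \ol{M}\langle m \rangle \to 0 .
\end{equation}
In particular the generators $\alpha_m^*M$ are $\mc{Y}$-torsionfree.  The maps $MI_{m,n} \to \ol{M}I_{m,n}$ extend to
natural epimorphisms $F_{m,n}(W) \to F'_{m,n}(W/WJ_1)$ which respect multiplication.  So $\Gr\mc{R}'$ is a full subcategory
of $\Gr\mc{R}$, closed under subquotients and direct sums, and the same is then true of $\wt{Y}_1$ in $\wt{X}$.  By
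\eqref{eq:gseq}, $\wt{Y}_1$ and $\mc{Y}$ have the same generators.  Hence $\wt{Y}_1 = \mc{Y}$.

\emph{Step 2: $R\alpha_{n*}$ restricts to $R\alpha'_{n*}$ on $\wt{Y}_1$.}
For $\mc{F} \in \mc{Y}$ and $M \in \mc{P}$, we have
$\Hom(\alpha_n^*M,\mc{F}) = \Hom(\alpha_n'^{*}\ol{M},\mc{F})$ by \eqref{eq:gseq}.  So $\alpha_{n*}\mc{F} = \alpha'_{n*}\mc{F}$.
Let $\mc{E}$ be injective in $\mc{Y}$.  The noetherian $\mc{Y}$-torsionfree objects form a resolving class in $\wt{X}$, and
$\Hom(-,\mc{E})$ is exact on it by Lemma~\ref{lem:div}(3).  Lemma~\ref{lem:acyclic} gives
$\Ext^q_{\wt{X}}(\alpha_n^*M,\mc{E}) = 0$ for $q > 0$.  Thus, if $\mc{E}^\bullet$ is an injective resolution of $\mc{E}$ in
$\wt{X}$, the complex $\Hom(M,\alpha_{n*}\mc{E}^\bullet)$ is exact in positive degrees for all $M \in \mc{P}$.  Since
$\mc{P}$ generates, $R^q\alpha_{n*}\mc{E} = 0$ for $q > 0$, as required.

\emph{Step 3: (R1), (R2) and (R3).}
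By Step 2 and induction, $H^q_+(\ol{M}\langle m \rangle)_n = 0$ for $n > m-r+1$ and all $q$.  The long exact sequence of
\eqref{eq:gseq} shows that \eqref{eq:nil} applies to $H = H^q_+(M\langle m \rangle)$ with $n_0 = m-r+1$.  This is (R1).

Let $\mc{F}$ be a bounded complex of $\mc{Y}$-torsionfree objects, and let $\ol{\mc{F}}$ be the cokernel of $g$ on it.  We
have triangles
\begin{equation}
\label{eq:tri}
\theta R\alpha_{n-1,*}\mc{F} \xrightarrow{\ g\ } R\alpha_{n*}\mc{F} \to R\alpha'_{n*}\ol{\mc{F}} \to .
\end{equation}
If $\mc{F}$ is a single object and $q \geq r$, then by induction $g$ is injective on the torsion module $R^q\omega\mc{F}$,
which is therefore zero.  Any object of $\wt{X}$ has a two term resolution by $\mc{Y}$-torsionfree objects, so
$R^q\omega = 0$ for $q \geq r$.  For $\mc{F} = \alpha_m^*M$, the objects $R^q\alpha_{n*}\mc{F}$ are noetherian for large $n$
by (R1), and then for all $n$ by \eqref{eq:tri} and descending induction on $n$.  With Remark~\ref{rem:R2} this gives (R2).

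An object of $D^b(\wt{X})$ is represented by a bounded complex $\mc{F}$ of noetherian $\mc{Y}$-torsionfree objects.  If
$R\alpha_{n*}\mc{F} = 0$ for $r$ consecutive $n$, then $R\alpha'_{n*}\ol{\mc{F}} = 0$ for $r-1$ consecutive $n$.  So
$\ol{\mc{F}}$ is acyclic, by induction.  Now \eqref{eq:tri} gives $R\omega\mc{F} = 0$, so that $\mc{F}$ is acyclic.  This is (R3).

\emph{Step 4: (R4) and (R5).}
We show that $F_{m,n}$ is exact on $Z_{m-1}$ by a second induction, on $n-m$.  It is enough to consider noetherian objects,
as $F_{m,n}$ preserves direct limits.  For $n > m$, Lemma~\ref{lem:transverse}(3) extends from $\mc{P}$ to a natural right
exact sequence, which for $W \in Z_{m-1}$ reads
\begin{equation}
\label{eq:Fseq}
F_{m+1,n}(\theta W) \to F_{m,n}(W) \to F'_{m,n}(W) \to 0 .
\end{equation}
The outer terms are exact functors of $W \in Z_{m-1}$, by the two inductions.  So it suffices to show that the first map is
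injective.  If $W_0 = M/MI_{m-1}$ with $M \in \mc{P}$, then \eqref{eq:Fseq} for $W_0$ is the quotient of the sequences of
Lemma~\ref{lem:transverse}(3) for $m$ and $m-1$, so it is short exact.  In general choose an exact sequence
$0 \to K \to W_0 \to W \to 0$.  The map $F'_{m,n}(K) \to F'_{m,n}(W_0)$ is injective, and the snake lemma gives the
injectivity for $W$.  This proves (R4).

Finally, in a resolution by $\mc{P}$ the first syzygy is $Y_1$-torsionfree.  So the resolution of that syzygy stays exact
modulo $J_1$.  By induction on $c$, the $r$th syzygy is transverse.  This is (R5).
\end{proof}

\section{Blowing up points in quantum projective spaces}
\label{sec:Pd}

In this section $A = T(V)/(R)$ is a noetherian Koszul Artin-Schelter regular algebra over a field $k$, with Hilbert series
$(1-t)^{-d-1}$ and $d \geq 2$.  Let $\pi \colon \Gr A \to X = \Qgr A$ be the quotient functor, and put
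$\mc{O}_a = \pi(A(-a))$.  We use the following facts from \cite[Sections 7 and 8]{AZ}.  We have
$\Hom(\mc{O}_b,\mc{O}_a) = A_{b-a}$, and the higher Ext groups vanish if $b-a \geq -d$.  The functors $\Ext^q(\mc{O}_b,-)$
are zero for $q > d$.  On a fixed noetherian object they vanish for $q > 0$ and $b \gg 0$.  If the local cohomology of a
graded module $M$ vanishes in degree $b$, then $\RHom(\mc{O}_b,\pi M) = M_b$.  We also use local duality: up to a shift, the
$q$th local cohomology of a noetherian module $M$ is dual to $\Ext^{d+1-q}_A(M,A)$.

\begin{definition}
\label{def:point}
A \emph{point} is a graded module $P$ with $\dim_k P_a = 1$ for all $a \in \mb{Z}$ and $\Ext^*_A(k,P) = 0$.
\end{definition}

\begin{remark}
\label{rem:CM}
If $A$ is Cohen-Macaulay, then every point module $M$ extends to a point.  Indeed, $M$ has grade $d$ and no socle, so
$\Ext^q_A(M,A) = 0$ for $q \neq d$.  By local duality and a computation of Hilbert series, $M$ has only first local
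cohomology, and this is one-dimensional in each negative degree and zero elsewhere.  So the saturation of $M$ is a point.
\end{remark}

A point $P$ has no local cohomology, so $\RHom(\mc{O}_a,\pi P) = P_a$.  The only local cohomology of $P_{\geq a}$ is the
first, namely $P/P_{\geq a}$.  The Gorenstein condition turns $\Ext^*_A(k,P) = 0$ into $\Tor^A_*(P,k) = 0$.  The Koszul
complex then shows that $\Tor_q^A(P_{\geq a},k)$ lives in degree $a+q$.  So $P_{\geq a}$ has a linear resolution, and its
Betti numbers are $\binom{d}{q}$ by its Hilbert series.  In particular $\pi P$ is simple.  It is tiny, so its direct sums
form a closed subcategory, equivalent to the category of vector spaces \cite[Theorem 5.5]{Sm2}.  We call this
subcategory a point as well.

Fix points $P_n$ for $n \in \mb{Z}$, with $p_n = \pi P_n$ and closed subcategories $Z_n$.  Let $\mc{T}$ be the category of
finite length objects whose composition factors are among the $p_n$.  A noetherian object killed by some $I_{m,n}$ lies in
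$\mc{T}$.  Each $\Hom(\mc{O}_b,-)$ is exact and faithful on $\mc{T}$, so objects of $\mc{T}$ are generated by each single
$\mc{O}_b$.

Let $\mc{P}$ consist of the noetherian $M$ with $\Ext^q(M,p_n) = 0$ for all $n$ and all $q > 0$.  It contains the
$\mc{O}_a$ and is resolving.  It is also admissible.  For if $L \subseteq N$ are noetherian with $N/L \in \mc{P}$, then the
map $L \to L/LI_{m,n}$ extends to $N$, and so $L \cap NI_{m,n} = LI_{m,n}$.

Let $U_{a,n} \subseteq V$ be the annihilator of $(P_n)_a$.  It has dimension $d$.

\begin{lemma}
\label{lem:length}
The length of $\mc{O}_a/\mc{O}_aI_nI_{n+1}$ is at most $d+1$, and does not depend on $a$.  It equals $d+1$ if and only if
\begin{equation}
\label{eq:star}
R \cap (U_{a,n} \otimes V) \subseteq U_{a,n} \otimes U_{a+1,n+1} .
\end{equation}
\end{lemma}
\begin{proof}
We have $\mc{O}_a/\mc{O}_aI_n = p_n$, so the length is $1+h$, where $h = \dim \Hom(\mc{O}_aI_n,p_{n+1})$.  The long exact
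sequence gives $h = 1 - \dim\Hom(p_n,p_{n+1}) + \dim\Ext^1(p_n,p_{n+1})$, which does not involve $a$.  Put
$W = R \cap (U_{a,n} \otimes V)$.  The linear resolution of $(P_n)_{\geq a}$ gives a presentation
\[
W \otimes \mc{O}_{a+2} \to U_{a,n} \otimes \mc{O}_{a+1} \to \mc{O}_aI_n \to 0 .
\]
Applying $\Hom(-,p_{n+1})$, we see that $h$ is the dimension of the cokernel of
$W \to U_{a,n} \otimes (V/U_{a+1,n+1})$.  The result follows.
\end{proof}

For the rest of the section we assume that \eqref{eq:star} holds for all $a$ and $n$.  Let
$\wh{A} = \bigoplus_{m \leq n} A_{n-m}$ be the $\mb{Z}$-algebra of $A$, with idempotents $e_n$.  For $c \in \mb{Z}$, define
a subalgebra $C = C^c$ of $\wh{A}$ by $C_{n,n} = k$ and
\[
C_{m,n} = U_{c+m,m} \, U_{c+m+1,m+1} \cdots U_{c+n-1,n-1} \subseteq A_{n-m} .
\]
We view a graded $A$-module as a right $\wh{A}$-module by placing its degree $c+n$ part in index $n$.  Let $k_n$ be the
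simple right $C$-module in index $n$.  A \emph{free} $C$-module is a direct sum of modules $e_nC$ (or $Ce_n$, on the left).

\begin{proposition}
\label{prop:C}
Let $C = C^c$.
\begin{enumerate}
\item $\wh{A}$ is free as a left and as a right $C$-module.
\item The modules $e_nC$ and $Ce_n$ are noetherian.
\item The minimal resolution $K^{(n)}$ of $k_n$ has $q$th term $(e_{n+q}C)^{\binom{d}{q}}$.  The group $\Ext^q_C(k_n,e_lC)$
is $k$ if $(q,l) = (d,n+d)$, and is zero otherwise.
\item $U_{a,n}V = VU_{a+1,n}$ in $A_2$, for all $a$ and $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $U_n = U_{c+n,n}$ and $W_n = R \cap (U_n \otimes V)$, so that $W_n \subseteq U_n \otimes U_{n+1}$.  Let $C'$ be the
quadratic $\mb{Z}$-algebra with generators $U_n$ and relations $W_n$.  It maps onto $C$.  Its simple modules have the
partial resolutions
\[
W_n \otimes e_{n+2}C' \to U_n \otimes e_{n+1}C' \to e_nC' \to k_n \to 0 .
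\]
Tensoring with $\wh{A}$ gives the beginning of the linear resolution of $(P_n)_{\geq c+n}$, which is exact.  So
$\Tor_1^{C'}(k_n,\wh{A}e_l) = 0$ for all $n$ and $l$.  By the graded Nakayama lemma, $\wh{A}e_l$ is a free left
$C'$-module, and $e_l$ belongs to a basis.  It follows that $C' = C$, and that $Ce_l$ is a direct summand of $\wh{A}e_l$.
Hence $\mf{a}\wh{A} \cap e_nC = \mf{a}$ for each submodule $\mf{a} \subseteq e_nC$.  Since $A$ is noetherian, so is $e_nC$.

By flatness, $K^{(n)} \otimes_C \wh{A}$ is the minimal resolution of $(P_n)_{\geq c+n}$.  This gives the shape of $K^{(n)}$.
Consider the dual complex of left modules
\[
K^\vee \colon \quad 0 \to Ce_n \to \dots \to (Ce_{n+d-1})^d \to Ce_{n+d} \to 0 .
\]
By local duality, $\wh{A} \otimes_C K^\vee$ is exact except at its right end.  So the $d$ entries of the last map of
$K^\vee$ are linearly independent, and they form a basis of $U_{n+d-1}$.  The cokernel of that map is thus the simple left
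module $k'_{n+d}$.  The exactness of $\wh{A} \otimes_C K^\vee$ at the preceding term gives
$\Tor_1^C(\wh{A},k'_{n+d}) = 0$.  As $n$ is arbitrary, $\wh{A}$ is free on the right, and the modules $Ce_n$ are noetherian
as before.  By faithful flatness $K^\vee$ is a resolution of $k'_{n+d}$.  This proves (1), (2) and (3).

For (4), the space $U_{a,n}V$ is the annihilator of $(P_n)_a$ in $A_2$.  It has codimension one and contains $VU_{a+1,n}$.
The resolution $\wh{A} \otimes_C K^\vee$ shows that the left module $A/AU_{n+d-1}$ has Hilbert series $(1-t)^{-1}$.  Since
$c$ and $n$ are arbitrary, $VU_{a+1,n}$ also has codimension one.
\end{proof}

By the next lemma, elements of $C^c_{m,n}$ give maps $\mc{O}_{c+n} \to \mc{O}_{c+m}I_{m,n}$.  So there is an additive
functor $G$ from finitely generated free $C^c$-modules to Rees modules with $G(e_nC) = \mc{O}_{c+n} \otimes \mc{R}_n$.  For a
Rees module $N$, this makes
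\[
\Gamma^c(N) = \bigoplus_n \Hom(G(e_nC),N) = \bigoplus_n \Hom_X(\mc{O}_{c+n},N_n)
\]
into a right $C^c$-module.

\begin{lemma}
\label{lem:sections}
Let $a,m \in \mb{Z}$, and put $c_0 = a-m$.  For $n \geq m$ we have $\mc{O}_aI_{m,n} = \pi(\mf{a}_n)$, where
$\mf{a}_n = C^{c_0}_{m,n}A \subseteq A(-a)$.  If $c \geq c_0$, then:
\begin{enumerate}
\item $\Ext^q(\mc{O}_{c+n},\mc{O}_aI_{m,n}) = 0$ for $q > 0$ and $n > m-d$;
\item $\Gamma^c(\mc{O}_a\langle m \rangle)$ is a finitely generated free $C^c$-module, with generators in indices at most $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $\mf{a}_n$ is generated in degree $c_0+n$, and $\mc{O}_{c_0+n}I_n$ is generated by $U_{c_0+n,n}$.  So
$\pi(\mf{a}_n)I_n = \pi(\mf{a}_{n+1})$, which gives the first statement.  By Proposition~\ref{prop:C}(1),
$\mf{a}_n = (e_mC^{c_0})_{\geq n} \otimes_{C^{c_0}} \wh{A}$.  Hence $\mf{a}_j/\mf{a}_{j+1}$ is a direct sum of copies of
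$(P_j)_{\geq c_0+j}$.  It follows that $A(-a)/\mf{a}_n$ has no local cohomology in degrees $\geq c_0+n$.  Neither has
$A(-a)$, and so neither has $\mf{a}_n$.  For $n \geq m$ we conclude that
\[
\RHom(\mc{O}_{c+n},\mc{O}_aI_{m,n}) = (\mf{a}_n)_{c+n} = C^{c_0}_{m,n}A_{c-c_0} = A_{c-c_0}C^c_{m,n},
\]
where the last step uses Proposition~\ref{prop:C}(4).  For $n \leq m$ we have $\mc{O}_aI_{m,n} = \mc{O}_a$, and
$c+n-a \geq n-m$.  This proves (1).  It also shows that $\Gamma^c(\mc{O}_a\langle m \rangle)$ is the submodule of the free
$C^c$-module $e_{a-c}\wh{A}$ generated by the elements of index at most $m$.  This proves (2).
\end{proof}

\begin{theorem}
\label{thm:Pd}
Let $Z_\bullet$ be a sequence of points in a quantum $\mb{P}^d$ such that $\mc{O}/\mc{O}I_nI_{n+1}$ has length $d+1$ for
all $n$.  Then $Z_\bullet$ is noetherian, and it is regular of codimension $d$.
\end{theorem}
\begin{proof}
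\emph{Step 1: the center is noetherian.}
Let $N$ be a system in $\mc{O}_a$ starting at $m$.  Choose $j \geq m$ so that $L = \sum_n N_n$ equals $N_m + \dots + N_j$.
Then $LI_{m,j} \subseteq N_j$.  So for $n \geq j$ the object $Q_n = L/N_jI_{j,n}$ lies in $\mc{T}$.  Choose an epimorphism
$M' = \bigoplus_s \mc{O}_{a_s} \to N_j$ from a finite direct sum.  Fix $c$ so large that $c \geq a-m$, that $c \geq a_s-j$
for all $s$, and that $\Ext^1(\mc{O}_b,N_j) = 0$ for $b \geq c+j$.

We claim that for $n \geq j$, every map $\mc{O}_{c+n} \to Q_n$ lifts to $L$.  Its composite with $Q_n \to L/N_j$ lifts to
$L$ by the choice of $c$.  Subtracting, we may assume that the map lands in $N_j/N_jI_{j,n}$.  It then lifts to
$M'/M'I_{j,n}$, because $\Hom(\mc{O}_{c+n},-)$ is exact on $\mc{T}$.  It lifts further to $M'$ by
Lemma~\ref{lem:sections}(1).  This proves the claim.

The subobject $N_n/N_jI_{j,n}$ of $Q_n$ is generated by $\mc{O}_{c+n}$.  By the claim,
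\begin{equation}
\label{eq:gen}
N_n = N_jI_{j,n} + \sum_{f \colon \mc{O}_{c+n} \to N_n} f(\mc{O}_{c+n}) \qquad (n \geq j).
\end{equation}
Now $\Gamma^c(N)$ is a submodule of $\Gamma^c(\mc{O}_a\langle m \rangle)$.  So it is finitely generated, by
Lemma~\ref{lem:sections}(2) and Proposition~\ref{prop:C}(2).  For $n \gg 0$ we therefore have
$\Gamma^c(N)_{n+1} = \Gamma^c(N)_nU_{c+n,n}$, so that every map $\mc{O}_{c+n+1} \to N_{n+1}$ has its image in $N_nI_n$.  Also
$N_jI_{j,n+1} \subseteq N_nI_n$.  By \eqref{eq:gen}, $N_{n+1} = N_nI_n$ for $n \gg 0$.

\emph{Step 2: a vanishing criterion.}
In degree $l \geq n+d$, the complex $G(K^{(n)})$ is $\pi(K^{(n)}_{\geq l} \otimes_C \wh{A})$, by Lemma~\ref{lem:sections}.
This is exact by flatness.  So $G(K^{(n)})$ has torsion homology, and for all $a$ and $n$ we have an exact sequence
\begin{equation}
\label{eq:koszul}
0 \to \alpha_{n+d}^*\mc{O}_{a+d} \to \dots \to (\alpha_{n+q}^*\mc{O}_{a+q})^{\binom{d}{q}} \to \dots
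\to \alpha_n^*\mc{O}_a \to 0
\end{equation}
in $\wt{X}$.  Let $N$ be a Rees module with injective resolution $E^\bullet$, and put $D^c = \Gamma^c(E^\bullet)$.  By
\eqref{eq:inj},
\begin{equation}
\label{eq:Dc}
H^q(D^c)_l = \Ext^q_X(\mc{O}_{c+l},N_l).
\end{equation}
We claim that for fixed $q$ and $n$,
\begin{equation}
\label{eq:crit}
\text{if } \Ext^q_{C^c}(k_l,D^c) = 0 \text{ for all } l \geq n \text{ and all } c \gg 0, \text{ then } H^q_+(N)_n = 0 .
\end{equation}
Put $T^\bullet = \Gamma_+E^\bullet$.  The complex $E^\bullet/T^\bullet$ consists of torsionfree injectives, so
$\Hom(G(K^{(l)}),E^\bullet/T^\bullet)$ is acyclic.  Hence $\RHom_C(k_l,D^c) = \RHom_C(k_l,\Gamma^cT^\bullet)$.  The terms of
$\Gamma^cT^\bullet$ are torsion $C$-modules.  Since $C$ is noetherian, torsion modules have torsion injective hulls, and so
\[
H^q(\Gamma^cT^\bullet)_n = \varinjlim_l \Ext^q_C\big(e_nC/(e_nC)_{\geq l},\Gamma^cT^\bullet\big).
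\]
Under the hypothesis of \eqref{eq:crit} the right side is zero.  Thus $\Hom(\mc{O}_b,T_n^\bullet)$ is exact in degree $q$
for all $b \gg 0$.  These $\mc{O}_b$ generate $X$, so $T_n^\bullet$ is exact in degree $q$, as claimed.

\emph{Step 3: regularity.}
Let $N = \mc{O}_a\langle m \rangle$, $c \geq a-m$ and $l > m-d$.  The complex $\RHom_C(k_l,D^c)$ depends only on the part
of $D^c$ in indices $\geq l$.  By \eqref{eq:Dc} and Lemma~\ref{lem:sections}(1), it equals $\RHom_C(k_l,\Gamma^cN)$.  This
is zero by Lemma~\ref{lem:sections}(2) and Proposition~\ref{prop:C}(3), since $l+d > m$.  So \eqref{eq:crit} gives (R1) for
the objects $\mc{O}_a$.  Every noetherian object has a resolution of length at most $d+1$ by finite sums of the $\mc{O}_a$.
This gives (R5), and it extends (R1) to all of $\mc{P}$.

For an arbitrary Rees module $N$, \eqref{eq:Dc} shows that $H^q(D^c) = 0$ for $q > d$.  As $k_l$ has projective dimension
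$d$, \eqref{eq:crit} gives $H^q_+(N) = 0$ for $q > 2d$.  For fixed $n$, the objects $R^q\alpha_{n*}\alpha_m^*\mc{O}_a$ are
noetherian for $m < n+d$ by (R1), and then for all $m$ by \eqref{eq:koszul} and induction.  With Remark~\ref{rem:R2} this
gives (R2).

Suppose that $R\alpha_{n*}\mc{F} = 0$ for $d$ consecutive $n$.  By \eqref{eq:adj},
$\RHom(\alpha_n^*\mc{O}_a,\mc{F}) = 0$ for these $n$ and all $a$.  The sequences \eqref{eq:koszul} extend the vanishing to
all $n$.  The objects $\alpha_n^*\mc{O}_a$ generate $\wt{X}$, so $\mc{F} = 0$.  This is (R3).  Finally, (R4) holds because
$Z_{n-1}$ is semisimple.
\end{proof}

Theorem~\ref{thm:main2} follows from Theorems~\ref{thm:Pd} and \ref{thm:orlov} and Proposition~\ref{prop:C}.  Indeed, $X$ is
smooth, and it has the full exceptional collection $\mc{O}_d, \dots, \mc{O}_0$ by the Koszul complex of $A$.  Each of the
$d-1$ remaining pieces of $D^b(\wt{X})$ is generated by one exceptional object.

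\section{Examples}
\label{sec:examples}

We begin with a source of examples for Theorem~\ref{thm:main1}.

\begin{example}
\label{ex:central}
Let $A$ be a noetherian connected graded algebra, and let $g_1, \dots, g_c$ be a regular sequence of central elements, all
of degree $e > 0$.  Suppose that $A/(g_1,\dots,g_c)$ is a twisted homogeneous coordinate ring $B(Y,\mc{L},\sigma)$, where $Y$
is a projective scheme and $\mc{L}$ is $\sigma$-ample.  Let $\theta$ be the shift by $-e$, and put
$Y_s = \Qgr A/(g_1,\dots,g_s)$.  Multiplication by $g_s$ is a natural transformation $\theta \to \id$, and it defines $Y_s$
as a divisor in $Y_{s-1}$.  By \cite{AV}, $Y_c \simeq \Qch Y$, and the objects $\pi(A(a))$ restrict to invertible sheaves on $Y$.

Let $D$ be any effective Cartier divisor on $Y$, and put $Z_n = \theta^n(\Qch D)$.  This is the category of sheaves on a
translate of $D$ by a power of $\sigma^e$.  The generators $\pi(A(a))$ are transverse.  We have
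$MJ_s = \sum_{t \leq s} g_t(\theta M)$, and so
\[
MI_nJ_s = \sum_{t \leq s} g_t(\theta(MI_n)) = \sum_{t \leq s} g_t((\theta M)I_{n+1}) = MJ_sI_{n+1} .
\]
The same computation gives $J_sJ_t = J_tJ_s$, because $\theta(Y_t) = Y_t$.  So Hypothesis~\ref{hyp:flag} holds, and
$\Qgr A$ has a locally noetherian blowup along $D$ with an Orlov decomposition of codimension $c+1$.

For instance, let $A$ be the homogenization of a Weyl algebra, or of the enveloping algebra of a finite dimensional Lie
algebra.  Then we may blow up any hypersurface in the hyperplane at infinity, and the blowup is smooth if the hypersurface is.
\end{example}

We now turn to the Sklyanin algebras of Odesskii and Feigin \cite{OF}, in the form given in \cite[Definition 1.1]{Sm1}.  Let
$k$ be algebraically closed of characteristic $0$.  Let $E$ be an elliptic curve, let $\tau \in E$ have infinite order, and
let $\mc{L}$ be an invertible sheaf of degree $d+1 \geq 3$.  Put $V = H^0(E,\mc{L})$.  On $E \times E$ consider the curve and
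the involution
\[
\Delta = \{(y,\,y+(d-1)\tau) : y \in E\}, \qquad \iota(y,z) = (z+2\tau,\,y-2\tau).
\]
An effective divisor is \emph{allowable} if it is stable under $\iota$ and contains the fixed curve of $\iota$ with even
multiplicity.  The space $R \subseteq V \otimes V$ consists of $0$ and the sections whose divisor is $\Delta$ plus an
allowable divisor.  The Sklyanin algebra is $A_{d+1}(E,\tau) = T(V)/(R)$.  Tate and Van den Bergh \cite{TV} proved that it is
noetherian, Koszul, Artin-Schelter regular and Cohen-Macaulay, with Hilbert series $(1-t)^{-d-1}$.

For $y \in E$, let $U(y) \subseteq V$ be the space of sections vanishing at $y$.  The relations vanish on $\Delta$.  So for
each $x \in E$ there is a graded module $P(x)$, one-dimensional in every degree, whose degree $a$ part has annihilator
$U(x+a(d-1)\tau)$ in $V$.  It is torsionfree, so it embeds in the saturation of the point module $P(x)_{\geq 0}$.  By
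Remark~\ref{rem:CM} the two are equal, and $P(x)$ is a point.

\begin{theorem}
\label{thm:skl}
Let $A = A_{d+1}(E,\tau)$ and $X = \Qgr A$.
\begin{enumerate}
\item For any $x \in E$, the points $P_n = P(x-n(d+1)\tau)$ satisfy the hypothesis of Theorem~\ref{thm:Pd}.  The blowup
$\wt{X}$ is locally noetherian and smooth, and has an Orlov decomposition of codimension $d$.
\item If $d \geq 3$, the algebra $C$ obtained by projecting from $x$ is isomorphic to the $\mb{Z}$-algebra of
$A_d(E,\tau')$, where $d\tau' = (d+1)\tau$.
\item Let $d = 3$, and let $D$ be any effective divisor on $E$.  The center $(D-4n\tau)_n$ is noetherian and regular of
codimension $3$.  If $D$ consists of $s$ distinct points, then $\wt{X}$ is smooth and has a full exceptional collection of
length $4+2s$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $0 \neq f \in R \cap (U(y) \otimes V)$.  Then $f$ vanishes on $\{y\} \times E$, so this curve lies in the allowable
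part of its divisor.  The same is true of its image $E \times \{y-2\tau\}$ under $\iota$.  Hence
$f \in U(y) \otimes U(y-2\tau)$.  Now $U_{a,n} = U(y)$ for $y = x-n(d+1)\tau+a(d-1)\tau$, and then
$U_{a+1,n+1} = U(y-2\tau)$.  So \eqref{eq:star} holds.  Apply Lemma~\ref{lem:length} and Theorems~\ref{thm:Pd} and
\ref{thm:orlov}.

(2) The generators of $C$ are the spaces $H^0(E,\mc{L}(-y_n))$, where $y_n = y_0-2n\tau$.  By the proof of
Proposition~\ref{prop:C}, the algebra $C$ is quadratic.  By the proof of (1), its nonzero relations are the sections of
$\mc{L}(-y_n) \boxtimes \mc{L}(-y_{n+1})$ whose divisor is $\Delta$ plus an allowable divisor.  Put $\eta = 2\tau'-2\tau$,
so that $d\eta = 2\tau$, and pull back by translation by $n\eta$ in the $n$th position.  The sheaves $\mc{L}(-y_n)$ all
become isomorphic to $\mc{L}(-y_0)$, which has degree $d$.  The curve $\Delta$ becomes the graph of translation by
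$(d-1)\tau-\eta = (d-2)\tau'$, and $\iota$ becomes $(y,z) \mapsto (z+2\tau',y-2\tau')$.  These are the data which define
$A_d(E,\tau')$.

(3) By \cite{SS}, $A$ has a regular sequence of two central elements of degree $2$, whose factor ring is the twisted
homogeneous coordinate ring of $E$.  The shift by $-2$ takes $P(x)$ to $P(x-4\tau)$.  So we are in the situation of
Example~\ref{ex:central}, with $c = e = 2$.  If $D$ is reduced, each $Z_n$ is semisimple with $s$ simple objects, and
Theorem~\ref{thm:orlov} gives the last statement.
\end{proof}

\end{document}
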